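\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\pfa{\axiomfont{PFA}}
\newcommand\isp{\axiomfont{ISP}}
\newcommand\s{\subseteq}
\renewcommand\mid{\mathrel{|}\allowbreak}

\title{Guessing models and indecomposable ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lambie-Hanson, Rinot and Zhang proved that, under the Proper Forcing Axiom, uniform indecomposable ultrafilters exist only over measurable cardinals and countable suprema of measurable cardinals. We give a short proof of their theorem, in two steps.
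\begin{enumerate}
\item A guessing model guesses the principal ultrafilter of almost every point. Consequently, the given ultrafilter is covered by countably many countably complete ultrafilters.
\item The degrees of completeness of the nonprincipal members of such a cover have the underlying cardinal as their supremum.
\end{enumerate}
The proof involves no ultrapowers and no cardinal arithmetic above the continuum. It also characterizes the $\aleph_1$-indecomposable ultrafilters under the Proper Forcing Axiom.
\end{abstract}
\maketitle

\section{Introduction}

A $\kappa$-complete ultrafilter selects one piece from every partition of its underlying set into fewer than $\kappa$ pieces. If we are content with selecting countably many pieces, then we arrive at a weaker compactness property, whose study goes back to Keisler and Prikry.

\begin{definition}
Let $\mu$ be an infinite cardinal. An ultrafilter $U$ over a set $I$ is \emph{$\mu$-indecomposable} if for every $f:I\rightarrow\mu$ there is $Y\in U$ with $|f[Y]|<\mu$.

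An ultrafilter over a cardinal $\kappa>\aleph_1$ is \emph{uniform} if all of its members have size $\kappa$, and \emph{indecomposable} if it is $\mu$-indecomposable whenever $\aleph_1\le\mu<\kappa$.
\end{definition}

A question of Silver \cite{silver} is whether, at a strongly inaccessible cardinal, the existence of a uniform indecomposable ultrafilter is equivalent to measurability. By work of Sheard \cite{sheard}, the equivalence may fail, and by work of Rinot, You and Yuan \cite{ryy}, it may fail even at a weakly compact cardinal. In contrast, Goldberg \cite{goldberg} proved that it holds above a strongly compact cardinal. Lambie-Hanson, Rinot and Zhang then obtained the counterpart of Goldberg's theorem for the Proper Forcing Axiom ($\pfa$). The purpose of this paper is to give a simpler proof of their result.

\begin{mainthm}[Lambie-Hanson--Rinot--Zhang, \cite{lrz}]\label{main1}
Assume $\pfa$. If $\kappa>\aleph_1$ carries a uniform indecomposable ultrafilter, then $\kappa$ is measurable or is the supremum of countably many measurable cardinals.
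\end{mainthm}

The proof in \cite{lrz} uses Silver's finest partition to factor the ultrapower by $U$ through an ultrapower by an ultrafilter over $\omega$. This produces an external ultrafilter over an ill-founded model, small fragments of which are internal by a lemma of Kunen and Goldberg. These tools have cardinal arithmetic hypotheses. To meet them, the proof needs a separate analysis of cardinals that are not strong limits, the nonexistence of weak Kurepa trees, the Singular Cardinals Hypothesis, and a theorem of Prikry \cite{prikry} on successors of singular cardinals. It also presses down on a stationary set of guessing models.

All of these ingredients can be omitted. We fix one guessing model $M$ and apply its guessing property to the \emph{principal} ultrafilters. For $U$-almost every $\alpha$, the principal ultrafilter at $\alpha$ agrees on $M$ with a countably complete ultrafilter that belongs to $M$. Elementarity then shows that $U$ is covered by countably many countably complete ultrafilters, and a single partition of $\kappa$ finishes the proof. The covering step needs very little indecomposability, so we get the following as well.

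\begin{mainthm}\label{main2}
Assume $\pfa$. An ultrafilter over a set $I$ is $\aleph_1$-indecomposable if and only if it is contained in the union of countably many countably complete ultrafilters over $I$.
\end{mainthm}

Our argument owes several ideas to \cite{lrz}. Obtaining countably complete ultrafilters as guesses, and collecting them into a countable member of the model by a theorem of Krueger \cite{krueger}, both come from the proof of \cite[Theorem~5.4]{lrz}. An almost-everywhere guessing argument, for branches of a tree, appears in the proof of \cite[Lemma~5.7]{lrz}. The reduction of an indecomposable ultrafilter to countably many countably complete ones also underlies \cite{goldberg}. Our contribution is to guess the principal ultrafilters directly, and to reflect the covering statement before considering degrees of completeness.

\subsection{Organization of this paper}
In Section~\ref{section: background}, we collect the known facts that we need. All are proved, except for the two standard consequences of $\pfa$ in Fact~\ref{fact: pfa}, which are also the starting point of the proof in \cite{lrz}.

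In Section~\ref{section: main}, we prove Theorems \ref{main1} and \ref{main2}, and recover the more general form of Theorem~\ref{main1} given in \cite[Theorem~5.4]{lrz}.

In Section~\ref{section: questions}, we ask about other consequences of $\pfa$.

\subsection{Notation and conventions}
Finite sets count as countable, and principal ultrafilters count as countably complete. Increasing and decreasing sequences of sets need not be strictly so. We write $[Z]^{<\omega}$ for the set of finite subsets of $Z$. We shall often use that a countable member of a model $M\prec H(\theta)$ is a subset of $M$.

\section{Indecomposability and guessing models}\label{section: background}

\subsection{Indecomposability}
The definition will be applied in the following two familiar forms.

\begin{lemma}\label{lemma: basic}
Let $U$ be an ultrafilter over a set $I$.
\begin{enumerate}
\item Suppose that $U$ is $\mu$-indecomposable whenever $\aleph_1\le\mu\le\lambda$. If $f$ is a function on $I$ with at most $\lambda$ values, then $f[Y]$ is countable for some $Y\in U$.
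\item Suppose that $U$ is $\aleph_1$-indecomposable. If the union of an increasing $\omega_1$-sequence of sets is in $U$, then so is one of its terms. Dually, $U$ is closed under intersections of decreasing $\omega_1$-sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $Y\in U$ for which $\mu:=|f[Y]|$ is least. If $\mu$ were uncountable, then $\mu$-indecomposability would give a subset of $Y$ in $U$ with a smaller image.

(2) Send each point of the union to the index of the first term containing it. This function is bounded below $\omega_1$ on a set in $U$. For the dual statement, take complements.
\end{proof}

\begin{fact}[Kunen--Prikry, \cite{kp}]\label{fact: kp}
Every $\aleph_1$-indecomposable ultrafilter is $\aleph_2$-indecomposable.
\end{fact}
\begin{proof}
Suppose that $U$ is a counterexample over $I$. Then there is $f:I\rightarrow\omega_2$ such that $\{\alpha\in I\mid \gamma<f(\alpha)\}\in U$ for all $\gamma<\omega_2$. Fix injections $e_\beta:\beta\rightarrow\omega_1$ for $\beta<\omega_2$. By Lemma~\ref{lemma: basic}(2), for each $\gamma<\omega_2$ there is $i_\gamma<\omega_1$ such that
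\[
B_\gamma:=\{\alpha\in I\mid \gamma<f(\alpha)\text{ and }e_{f(\alpha)}(\gamma)<i_\gamma\}\in U.
\]
Pick an injective sequence $\langle\gamma_\xi\mid\xi<\omega_1\rangle$ on which $\gamma\mapsto i_\gamma$ is constant. As $e_{f(\alpha)}$ is injective, each $\alpha\in I$ lies in $B_{\gamma_\xi}$ for only countably many $\xi$. So $\langle\bigcup_{\xi\le\eta<\omega_1}B_{\gamma_\eta}\mid\xi<\omega_1\rangle$ is a decreasing sequence in $U$ with empty intersection, contradicting Lemma~\ref{lemma: basic}(2).
\end{proof}

\subsection{Guessing models}

\begin{definition}[Viale--Wei{\ss}, \cite{vw}]
Let $\theta\ge\omega_2$ be regular, and let $M\prec H(\theta)$ be of size $\aleph_1$ with $\omega_1\s M$. A set $b$ is
\begin{itemize}
\item \emph{$M$-approximated} if $b\cap a\in M$ for every countable $a\in M$;
\item \emph{$M$-guessed} if $b\cap M=e\cap M$ for some $e\in M$.
\end{itemize}
We call $M$ a \emph{guessing model} if every $M$-approximated subset of a member of $M$ is $M$-guessed. The principle $\isp(\omega_2)$ states that, for all sufficiently large regular $\theta$, the guessing models form a stationary subset of $\mathcal P_{\omega_2}(H(\theta))$.
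\end{definition}

\begin{fact}\label{fact: pfa}
$\pfa$ implies each of the following:
\begin{enumerate}
\item $\isp(\omega_2)$ \textup{(Viale--Wei{\ss}, \cite[Proposition~3.2 and Theorem~4.8]{vw})};
\item $2^{\aleph_0}=\aleph_2$ \textup{(Todorcevic and Veli\v{c}kovi\'c, see \cite{velickovic})}.
\end{enumerate}
\end{fact}

The next fact says that guessing models are internally unbounded. The proof is Krueger's.

\begin{fact}[Krueger, {\cite[Theorem~1.4]{krueger}}]\label{fact: chain}
If $M$ is a guessing model and $Z\in M$, then $M\cap Z$ is the union of an increasing $\omega_1$-sequence of countable sets, each of which belongs to $M$.
\end{fact}
\begin{proof}
It suffices to cover every countably infinite $x=\{x_n\mid n<\omega\}\s M\cap Z$ by a countable subset of $Z$ that belongs to $M$. Since $|M|=\aleph_1$, the sequence can then be built by recursion.

Let $b:=\{\{x_0,\ldots,x_n\}\mid n<\omega\}$, a subset of $M\cap[Z]^{<\omega}$. If $a\cap b$ is infinite for some countable $a\in M$, then $\bigcup(a\cap[Z]^{<\omega})$ is the desired cover. Otherwise, $b$ is $M$-approximated, so $b=e\cap M$ for some $e\in M$. As $\omega_1\s M$ and $e\cap M$ is countable, $e$ is countable. Hence $b=e\in M$, and $x=\bigcup b$ is itself in $M$.
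\end{proof}

\section{Forcing axioms and countably complete ultrafilters}\label{section: main}

\subsection{Guessing principal ultrafilters}

\begin{thm}\label{thm: cover}
Suppose that $\isp(\omega_2)$ holds, and that $U$ is an ultrafilter over a set $I$ that is $\mu$-indecomposable whenever $\aleph_1\le\mu\le2^{\aleph_0}$. Then there is a countable family $\mathcal W$ of countably complete ultrafilters over $I$ such that $U\s\bigcup\mathcal W$.
\end{thm}
\begin{proof}
Set $Z:=\mathcal P(I)\cup\mathcal P(\mathcal P(I))$. For a sufficiently large regular $\theta$, fix a guessing model $M\prec H(\theta)$ with $I,U,Z\in M$. By Fact~\ref{fact: chain}, write $M\cap Z$ as the union of an increasing sequence $\langle z_\xi\mid\xi<\omega_1\rangle$ of countable members of $M$. For $\alpha\in I$, let
\[
P_\alpha:=\{X\s I\mid\alpha\in X\}.
\]

\begin{claim}
There is $Y\in U$ such that $P_\alpha$ is $M$-guessed for every $\alpha\in Y$.
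\end{claim}
\begin{proof}
For $\xi<\omega_1$, let $Y_\xi:=\{\alpha\in I\mid P_\alpha\cap z_\xi\in M\}$. The map $\alpha\mapsto P_\alpha\cap z_\xi$ belongs to $M$ and has at most $2^{\aleph_0}$ values. By Lemma~\ref{lemma: basic}(1) and elementarity, it sends some set in $U$ into a countable set $S\in M$. Since $S\s M$, we have $Y_\xi\in U$.

The sequence $\langle Y_\xi\mid\xi<\omega_1\rangle$ is decreasing, so $Y:=\bigcap_{\xi<\omega_1}Y_\xi$ is in $U$ by Lemma~\ref{lemma: basic}(2). Let $\alpha\in Y$. Given a countable $a\in M$, pick $\xi<\omega_1$ with $a\cap\mathcal P(I)\s z_\xi$. Then $P_\alpha\cap a=(P_\alpha\cap z_\xi)\cap a\in M$. Thus $P_\alpha$ is an $M$-approximated subset of $\mathcal P(I)$, and hence it is $M$-guessed.
\end{proof}

For each $\alpha\in Y$, we may therefore fix $W_\alpha\in M$ with $W_\alpha\s\mathcal P(I)$ such that
\begin{equation}\tag{$*$}\label{star}
X\in W_\alpha\iff\alpha\in X\qquad\text{for all }X\in M\cap\mathcal P(I).
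\end{equation}

\begin{claim}
For every $\alpha\in Y$, $W_\alpha$ is a countably complete ultrafilter over $I$.
\end{claim}
\begin{proof}
By elementarity, it is enough to check this in $M$. The ultrafilter axioms are immediate from \eqref{star}. Suppose that $\langle X_n\mid n<\omega\rangle\in M$ is a sequence of members of $W_\alpha$. Each $X_n$ is in $M$, so it contains $\alpha$. Then $\bigcap_{n<\omega}X_n$ is a member of $M$ containing $\alpha$, so it is in $W_\alpha$.
\end{proof}

Every $W_\alpha$ lies in $M\cap Z=\bigcup_{\xi<\omega_1}z_\xi$. So Lemma~\ref{lemma: basic}(2) gives a $\xi<\omega_1$ such that
\[
Y^*:=\{\alpha\in Y\mid W_\alpha\in z_\xi\}\in U.
\]
Let $\mathcal W$ be the set of all countably complete ultrafilters over $I$ that belong to $z_\xi$. Then $\mathcal W$ is a countable member of $M$. Given $X\in U\cap M$, pick $\alpha\in X\cap Y^*$; by \eqref{star}, $X\in W_\alpha\in\mathcal W$. Thus $M$ satisfies $U\s\bigcup\mathcal W$, and by elementarity the inclusion is true.
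\end{proof}

\subsection{From a cover to measurable cardinals}
The second step is carried out in $\zfc$. For a nonprincipal countably complete ultrafilter $W$ over a set $I$, let $\kappa_W$ denote its \emph{completeness}, that is, the least size of a partition of $I$ with no piece in $W$. Then $\aleph_0<\kappa_W\le|I|$. Moreover, $\kappa_W$ is measurable, since projecting $W$ along such a partition gives a nonprincipal $\kappa_W$-complete ultrafilter over $\kappa_W$.

\begin{lemma}\label{lemma: sup}
Suppose that $U$ is a uniform indecomposable ultrafilter over $\kappa>\aleph_1$, and that $U\s\bigcup\mathcal W$ for a countable family $\mathcal W$ of countably complete ultrafilters over $\kappa$. Then
\[
\kappa=\sup\{\kappa_W\mid W\in\mathcal W\text{ is nonprincipal}\}.
\]
\end{lemma}
\begin{proof}
Let $C$ be the countable set of points that generate the principal members of $\mathcal W$. If $X\in U$, then $X\setminus C\in U$ by uniformity, so $X$ belongs to a nonprincipal member of $\mathcal W$. We may thus assume that all members of $\mathcal W$ are nonprincipal. Set $\lambda:=\sup_{W\in\mathcal W}\kappa_W$, so that $\aleph_0<\lambda\le\kappa$.

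For distinct $W,W'\in\mathcal W$, choose $X_{W,W'}\in W\setminus W'$. By countable completeness,
\[
A_W:=\kappa\cap\bigcap_{W'\in\mathcal W\setminus\{W\}}(X_{W,W'}\setminus X_{W',W})
\]
is in $W$, and these sets are pairwise disjoint. Split each $A_W$ into at most $\kappa_W$ pieces, none of them in $W$. Together with $\kappa\setminus\bigcup_{W\in\mathcal W}A_W$, these pieces form a partition of $\kappa$ of size at most $\lambda$, no piece of which belongs to any member of $\mathcal W$.

By countable completeness, no union of countably many pieces belongs to any member of $\mathcal W$ either. So no such union is in $U$. By Lemma~\ref{lemma: basic}(1), this rules out $\lambda<\kappa$.
\end{proof}

\begin{cor}[{\cite[Theorem~5.4]{lrz}}]\label{cor: isp}
Assume $\isp(\omega_2)$. If $\kappa>2^{\aleph_0}$ carries a uniform indecomposable ultrafilter, then $\kappa$ is measurable or is the supremum of countably many measurable cardinals.
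\end{cor}
\begin{proof}
As $\kappa>2^{\aleph_0}$, Theorem~\ref{thm: cover} applies to the ultrafilter. Now use Lemma~\ref{lemma: sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
A uniform ultrafilter over $\aleph_2$ is not $\aleph_2$-indecomposable, as witnessed by the identity map. So Fact~\ref{fact: kp} gives $\kappa>\aleph_2$. By Fact~\ref{fact: pfa}, the hypotheses of Corollary~\ref{cor: isp} hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The forward implication follows from Theorem~\ref{thm: cover} and Facts \ref{fact: kp} and~\ref{fact: pfa}. Conversely, suppose that $U\s\bigcup\mathcal W$, where $\mathcal W$ is a countable family of countably complete ultrafilters over $I$, and let $f:I\rightarrow\omega_1$. Since $\aleph_1$ is not measurable, for each $W\in\mathcal W$ there is $\xi_W<\omega_1$ with $f^{-1}\{\xi_W\}\in W$. Let $S:=\{\xi_W\mid W\in\mathcal W\}$. Then $I\setminus f^{-1}[S]$ belongs to no member of $\mathcal W$, so $f^{-1}[S]\in U$.
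\end{proof}

\begin{remark}
In Theorem~\ref{main2}, $\pfa$ cannot be replaced by $\isp(\omega_2)$ alone. By \cite[Remark~5.8]{lrz}, relative to large cardinals, $\isp(\omega_2)$ is consistent with the existence of a uniform indecomposable ultrafilter over $2^{\aleph_0}$. By Lemma~\ref{lemma: sup}, such an ultrafilter has no countable cover by countably complete ultrafilters.
\end{remark}

\section{Open questions}\label{section: questions}

Guessing models were needed only to obtain the cover in Theorem~\ref{thm: cover}. By Lemma~\ref{lemma: sup}, an affirmative answer to the following would therefore also settle \cite[Question~6.1]{lrz}.

\begin{q}
Can $\isp(\omega_2)$ be replaced in Theorem~\ref{thm: cover} by the P-ideal Dichotomy, or by the Mapping Reflection Principle?
\end{q}

\end{document}
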